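\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Towers of bubbles in arbitrary planar domains]{Towers of bubbles for the 2D Lane--Emden problem\\ in arbitrary domains: existence, classification and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lane--Emden problem with large exponent has a sign-changing tower of $k$ bubbles, for every $k$, in every smooth bounded planar domain. Several towers of different heights can be placed at any stable critical set of a weighted Kirchhoff--Routh function. Conversely, every sequence of solutions with isolated blow-up points is of this form. At a non-degenerate critical point the solution is unique and non-degenerate, and we compute its Morse index.
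\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\Om\subset\rr^2$ be a smooth bounded domain. This paper concerns the problem
\begin{equation}\label{pb}
-\Delta u=|u|^{p-1}u\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\pl\Om,
\end{equation}
as $p\to+\infty$. We write the Dirichlet Green function as $G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}+H(x,y)$. The Robin function $h(x)=H(x,x)$ tends to $-\infty$ at $\pl\Om$.

Positive solutions are well understood. Ren and Wei \cite{RW} and Adimurthi and Grossi \cite{AG} showed that the least energy solution concentrates at one point, with the profile of a Liouville bubble. Esposito, Musso and Pistoia \cite{EMP1,EMP2} constructed solutions with several simple peaks, of either sign, at critical points of the Kirchhoff--Routh function. The Morse index and the local uniqueness of positive solutions were obtained in \cite{DGIP,GILY,ILY}. For nodal solutions with two simple peaks see \cite{CLZ} and the references there.

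A nodal solution may also develop several bubbles at one point. For radial solutions this was found by Grossi, Grumiau and Pacella \cite{GGP} and described completely by Ianni and Salda\~na \cite{IS}. The Morse index of these solutions was computed by Amadori, De Marchis and Ianni \cite{ADI}. De Marchis, Ianni and Pacella \cite{DIP} found towers of two bubbles in domains with a large cyclic symmetry group. Battaglia, Ianni and Pistoia \cite{BIP} constructed clusters, again under symmetry. Recently Wang, Wei, Wu and Zhao \cite{WWWZ} proved bubble tree convergence under a mass bound, and identified the limit heights and energies of the towers of \cite{DIP}.

The closest result to ours is due to Pistoia and Ricciardi \cite{PR}. If $\Om=-\Om$ and $0\in\Om$, they construct a tower of $k$ bubbles at the origin for every $k$. They expect that a non-degenerate critical point of $h$ can replace the centre of symmetry, and they raise the questions of the classification and local uniqueness of towers. To our knowledge, no tower has been constructed for \eqref{pb} without symmetry. We show that neither symmetry nor non-degeneracy is needed for existence, and we treat both questions.

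\medskip
We need some notation. Set $\al_1=2$ and define $s_j\in(0,1)$, $\al_{j+1}$ and $\gamma_j$ by
\begin{equation}\label{alpha}
\frac{\al_j+2}{2}\ln s_j+1+s_j=0,\qquad \al_{j+1}=2+\frac{\al_j+2}{s_j},\qquad \gamma_j=(\al_j+2)e^{\frac2{\al_j+2}}.
\end{equation}
It is proved in \cite{IS}, where $\al_j$ is called $\theta_{j-1}$, that
\begin{equation}\label{nonres}
8j-6<\al_j<8j-4\qquad\hbox{for }j\ge2;
\end{equation}
see also \cite[Section 2]{PR}. Thus $\al_j\notin2\mathbb N$ for $j\ge2$. The $j$-th bubble is
\[
\Gamma_j(y)=\ln\frac{2\al_j^2}{(1+|y|^{\al_j})^2},\qquad -\Delta\Gamma_j=|y|^{\al_j-2}e^{\Gamma_j}\ \hbox{ in }\rr^2 .
\]
The sequence $\gamma_k$ is strictly increasing, so each $\si\in\Sigma:=\{\pm\gamma_k:k\in\mathbb N\}$ determines a sign and a \emph{height} $k$. For $\si=\pm\gamma_k$ and $\ell\in\rr$, let $p^{-1}U_{\si,\ell}$ be the radial solution of $-\Delta u=|u|^{p-1}u$ in $\rr^2$ whose $k$-th nodal radius is $e^\ell$ and which has the sign of $\si$ in its $k$-th nodal region. We denote by $P$ the projection onto $H^1_0(\Om)$, so that $\Delta Pf=\Delta f$ in $\Om$ and $Pf=0$ on $\pl\Om$.

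\begin{thm}\label{thm1}
Let $\Om$ be any smooth bounded domain and let $k\in\mathbb N$. There is $c>0$ such that, for all large $p$, problem \eqref{pb} has a solution $u_p$ with exactly $k$ nodal regions and
\[
\|pu_p-P[U_{\gamma_k,\ell_p}(\cdot-\xi_p)]\|_{C^1(\overline\Om)}+|\ell_p-2\pi h(\xi_p)|+|\nabla h(\xi_p)|\le e^{-cp},\qquad h(\xi_p)\to\max_\Om h .
\]
Its nodal set in $\Om$ consists of $k-1$ nested closed curves around $\xi_p$. There are scales $\de_1\ll\dots\ll\de_k\le e^{-cp}$ such that, locally uniformly in $\rr^2\setminus\{0\}$, the function $u_p(\xi_p+\de_jy)$ has sign $(-1)^{k-j}$ and
\[
p\,\de_j^2|u_p(\xi_p+\de_jy)|^{p-1}\to|y|^{\al_j-2}e^{\Gamma_j(y)},\qquad j=1,\dots,k.
\]
\end{thm}

To describe several towers, let $\mathcal D=\{\xi\in\Om^N:\xi_i\ne\xi_j\hbox{ for }i\ne j\}$. For $\si\in\Sigma^N$, with heights $k_1,\dots,k_N$, set
\[
\Psi_\si(\xi)=\sum_i\si_i^2h(\xi_i)+\sum_{i\ne j}\si_i\si_jG(\xi_i,\xi_j).
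\]
A sequence of solutions $u_p$, with $p=p_n\to\infty$, is a \emph{tower of type} $(\si,\xi^*)\in\Sigma^N\times\mathcal D$ if there are $\xi=\xi_p\to\xi^*$, bounded $\ell=\ell_p\in\rr^N$ and $c>0$ such that, for large $p$,
\begin{equation}\label{tower}
\Big\|pu_p-\sum_{i=1}^NP[U_{\si_i,\ell_i}(\cdot-\xi_i)]\Big\|_{C^1(\overline\Om)}\le e^{-cp}.
\end{equation}
In that case $pu_p\to2\pi\sum_i\si_iG(\cdot,\xi_i^*)$ away from the points $\xi_i^*$, so the limit determines the type.

A compact set $\mathcal K\subset\mathcal D$ of critical points of $\Psi_\si$ is \emph{stable} if, for every neighbourhood $O\Subset\mathcal D$ of $\mathcal K$, each function sufficiently close to $\Psi_\si$ in $C^1(\overline O)$ has a critical point in $O$.

\begin{thm}[Existence]\label{thm2}
Let $\si\in\Sigma^N$ and let $\mathcal K$ be a stable critical set of $\Psi_\si$. For all large $p$ there is a solution of \eqref{pb} satisfying \eqref{tower}, with $\ell_p$ bounded and $\dist(\xi_p,\mathcal K)\to0$.
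\end{thm}

For example, if $N=2$ and $\si_1\si_2<0$, then $\Psi_\si\to-\infty$ at $\pl\mathcal D$ and its set of maximum points is stable. So every domain carries a pair of towers with arbitrary heights $k_1,k_2$.

Let $\xi_1^*,\dots,\xi_N^*\in\overline\Om$ be distinct. A sequence of solutions has \emph{isolated blow-up} at these points if $p\sup_{\Om\cap B_r(\xi_i^*)}|u_p|^{p-1}\to\infty$ for all $i$ and all $r>0$, and there are $C_0>0$ and points $x_i=x_{i,p}\to\xi_i^*$ such that
\begin{equation}\label{iso}
p\,\min_i|x-x_i|^2\,|u_p(x)|^{p-1}\le C_0\qquad\hbox{in }\Om .
\end{equation}
This is the analogue of Schoen's notion for the scalar curvature equation (see \cite{Li}). For \eqref{pb}, the bound \eqref{iso} appears in \cite{DIP}. The next theorem assumes no bound on the energy, on the $L^\infty$ norm or on the number of nodal regions.

\begin{thm}[Classification]\label{thm3}
If $u_p$ has isolated blow-up at $\xi_1^*,\dots,\xi_N^*\in\overline\Om$, then these points lie in $\Om$. Along a subsequence, $u_p$ is a tower of type $(\si,\xi^*)$ for some $\si\in\Sigma^N$, and $\nabla\Psi_\si(\xi^*)=0$. Conversely, every tower has isolated blow-up.
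\end{thm}

\begin{thm}[Uniqueness and Morse index]\label{thm4}
Let $\xi^*$ be a non-degenerate critical point of $\Psi_\si$, and let $n_+$ be the number of positive eigenvalues of $D^2\Psi_\si(\xi^*)$. There is a family $u_p$, defined for all large $p$, which is a tower of type $(\si,\xi^*)$. Every tower of this type coincides with $u_p$ for large $p$. Moreover, $u_p$ is non-degenerate and its Morse index is
\[
\sum_{i=1}^N(4k_i^2-k_i-2)+n_+ .
\]
\end{thm}

These results give an exact count of solutions in terms of the scale invariant quantity
\[
\Lambda(u)=\min_{\xi\in\overline\Om}\max_{x\in\overline\Om}\ p|x-\xi|^2|u(x)|^{p-1}.
\]

\begin{cor}\label{cor}
Suppose that $h$ is a Morse function with $\nu$ critical points, and let $\al_k^2/2<C_0<\al_{k+1}^2/2$. For all large $p$, problem \eqref{pb} has exactly $2k\nu$ nontrivial solutions with $\Lambda(u)\le C_0$. For each $j\le k$, exactly $2\nu$ of them have $j$ nodal regions.
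\end{cor}

\begin{rmk}
The Robin function is Morse in generic domains \cite{MP}. In a convex domain it has a single critical point, which is a non-degenerate maximum \cite{CF}. There Corollary \ref{cor} gives, up to sign, exactly one solution for each $j\le k$, with Morse index $4j^2-j-2$. This parallels the uniqueness of radial solutions in the disc \cite{Ka}.
\end{rmk}

\begin{rmk}
The question in \cite{PR} is phrased in terms of nodal regions shrinking to a point, and we answer it under the hypothesis \eqref{iso}. A hypothesis excluding clusters is needed in Theorem \ref{thm3}: the solutions of \cite{BIP} have bounded energy and concentrate at one point, but they are not towers. We do not classify clusters.
\end{rmk}

Two choices drive the proofs. First, we glue exact radial solutions instead of corrected Liouville bubbles. This makes the error exponentially small. Second, we require the perturbation to vanish, with its gradient, at the centre of each tower. The linearized operator then has a uniformly bounded inverse from $L^4$ to $W^{2,4}$. Using radial solutions as building blocks, with weights that remove the low Fourier modes, is in the spirit of the gluing constructions of Baraket and Pacard \cite{BP} and Ge, Jing and Pacard \cite{GJP}. The last step of the existence proof is the usual variational reduction, as in \cite{EMP1}. In higher dimensions, towers in arbitrary domains are due to Musso and Pistoia \cite{MuP}.

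Section \ref{s2} introduces the ansatz. Sections \ref{s3} and \ref{s4} contain the linear theory and the fixed point argument. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s5}, Theorem \ref{thm3} in Section \ref{s6}, and Theorem \ref{thm4} and Corollary \ref{cor} in Section \ref{s7}. The Appendix contains two auxiliary proofs and the statements of the main results quoted from the literature.

\section{Ansatz for the towers and choice of parameters}\label{s2}

\subsection{Notation}
We work with $v=pu$. Problem \eqref{pb} becomes
\[
-\Delta v=g(v)\ \hbox{ in }\Om,\qquad v=0\ \hbox{ on }\pl\Om,\qquad g(v):=|v/p|^{p-1}v .
\]
Note that $g'(v)=p|u|^{p-1}$ and $|g^{(q)}(v)|\le p|v/p|^{p-q}$ for $0\le q\le3$. In particular, these derivatives are $O(e^{-cp})$ where $|v|\le p/2$. The constants $C,c>0$ are independent of $p$, and the exponent $c$ in $e^{-cp}$ depends only on the heights involved. We always take $p$ large. The letter $r$ denotes the distance from the centre under consideration, and $\|\cdot\|_q$ is the $L^q$ norm.

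\subsection{The radial solutions}
Let $w$ be the entire radial solution of $-\Delta w=|w|^{p-1}w$ with $w(0)=1$. Its ODE energy decreases, so $|w|\le1$. Put
\[
Y(t)=w(e^t),\qquad V(t)=pe^{2t}|Y(t)|^{p-1},\qquad\hbox{so that}\quad \ddot Y=-VY/p .
\]
The function $|Y|$ is concave between zeros, and the equation forces infinitely many zeros $z_1<z_2<\cdots$. Set $z_0=-\infty$. On $(z_{j-1},z_j)$ the function $\ln V$ is strictly concave. Let $t_j$ be its maximum point and let $m_j=|Y(t_j)|$. The following asymptotics are essentially those of \cite{IS}; a short proof is given in the Appendix.

\begin{lemma}\label{radial}
For each fixed $j$, as $p\to\infty$:
\begin{enumerate}
\item[(i)] $V(t_j+t)\to V_j(t):=\frac{\al_j^2}{2}\cosh^{-2}(\frac{\al_jt}2)$ locally uniformly, and $V(t)\le Ce^{-|t-t_j|}$ in $(z_{j-1},z_j)$;
\item[(ii)] $m_j\to s_1\cdots s_{j-1}$ and $p|\dot Y(z_j)|/m_j\to\al_j+2$;
\item[(iii)] $(z_j-t_j)/p\to1/(\al_j+2)$ and $(t_{j+1}-z_j)/p\to s_j/(\al_j+2)$.
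\end{enumerate}
\end{lemma}

Observe that $V_j(\ln|y|)=|y|^{\al_j}e^{\Gamma_j(y)}$. The lemma gives $t_j\le Cp$, and $|\dot Y|\le C/p$ on $(-\infty,z_j]$. By concavity we also have
\begin{equation}\label{lower}
Y\ge m_1\ \hbox{ on }(-\infty,t_1],\qquad |Y(t)|\ge\frac cp|t-z_j|\ \hbox{ on }[t_j,t_{j+1}].
\end{equation}
Every nontrivial entire radial solution of $-\Delta U=g(U)$ has the form
\begin{equation}\label{UM}
U(x)=\pm pM\,w(M^{\frac{p-1}2}|x|),\qquad M>0 .
\end{equation}
For a fixed integer $K$, we associate with $U$ the scales and the weight
\[
\de_j=e^{t_j}M^{-\frac{p-1}2},\qquad \V(r)=\sum_{j=1}^K\min\Big\{\frac r{\de_j},\frac{\de_j}r\Big\}.
\]

\begin{lemma}\label{env}
Fix $K$ and $A\geq1$, and let $A^{-1}\le M\le A$. Then
\[
|g^{(q)}(U(x)+s)|\le C\,\V(r)\,r^{-2}\qquad\hbox{for }r=|x|\le\de_K,\quad|s|\le A,\quad0\le q\le3 .
\]
\end{lemma}
\begin{proof}
With $t=\ln(M^{(p-1)/2}r)\le t_K$, we must bound $pe^{2t}(|Y|+C/p)^{p-q}$. Where $|Y|\ge m_K/2$, this quantity is at most $CV(t)$, and Lemma \ref{radial}(i) applies. Elsewhere it is at most $Cpe^{2t}m_K^{p-1}\le Ce^{2(t-t_K)}$.
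\end{proof}

Now let $U=U_{\si,\ell}$, with $\si=\pm\gamma_k$ and $\ell$ bounded. In this case we always take $K=k+1$. We have $M^{(p-1)/2}=e^{z_k-\ell}$. Lemma \ref{radial} gives $\de_k\le e^{-cp}$, $\de_{k+1}\ge e^{cp}$ and
\[
Mm_k=(1+o(1))e^{2(z_k-t_k)/(p-1)}\to e^{2/(\al_k+2)} .
\]
Hence, on any fixed ball,
\begin{equation}\label{weights}
\|\V r^{-1/2}\|_4\le C,\qquad \|\V r^{-1/2}\|_3+\|\V\|_4\le Ce^{-cp}.
\end{equation}
Since $U_{\si,\ell}(x)=e^{-2\ell/(p-1)}U_{\si,0}(e^{-\ell}x)$, we have $r|\nabla U|+|\pl_\ell U|\le C$ on fixed balls. On compact subsets of $\rr^2\setminus\{0\}$ the function $U$ is bounded, so $g(U)$ is exponentially small. Integrating the ODE from $r=e^\ell$ and using Lemma \ref{radial}(ii), we find
\begin{equation}\label{far}
U_{\si,\ell}=a\,(\ell-\ln r)+O(e^{-cp}),\qquad a=a_{\si,p}\,e^{-2\ell/(p-1)},\qquad a_{\si,p}\to\si .
\end{equation}
This holds in $C^3$ on such sets, and it may be differentiated in $\ell$.

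\subsection{The ansatz}
Fix $\si\in\Sigma^N$ and let $\xi$ vary in a compact set $\mathcal C\subset\mathcal D$. Choose $\rho\in(0,1)$ so that the closed balls $\overline B_{2\rho}(\xi_i)$ are disjoint and contained in $\Om$. Write $B^i=B_\rho(\xi_i)$ and $U_i=U_{\si_i,\ell_i}(\cdot-\xi_i)$, and let $a_i$ be the corresponding coefficient in \eqref{far}. By \eqref{far},
\[
PU_i=U_i-a_i\ell_i+2\pi a_iH(\cdot,\xi_i)+O(e^{-cp}).
\]
Therefore $R_i(y):=(\sum_jPU_j-U_i)(\xi_i+y)$ satisfies
\begin{equation}\label{R}
R_i(y)=-a_i\ell_i+2\pi a_iH(\xi_i+y,\xi_i)+2\pi\sum_{j\ne i}a_jG(\xi_i+y,\xi_j)+O(e^{-cp})
\end{equation}
in $C^2(\overline B_\rho)$, together with its first derivatives in $(\xi,\ell)$.

Let $\chi\in C_c^\infty(B_1)$ be radial and equal to $1$ on $B_{1/2}$. For a small fixed $\ve\in(0,\rho)$ put
\[
\Theta(y)=\chi(y/\ve)\,y=(\Theta^1,\Theta^2),\qquad\Theta_i=\Theta(\cdot-\xi_i).
\]
Then $\|\nabla\Theta^1\|_2^2=O(\ve^2)$. Constants may depend on $\ve$, except those in $O(\ve^2)$. The symbol $o(1)$ refers to $p\to\infty$ with $\ve$ fixed.

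Let $X=W^{2,4}(\Om)\cap H_0^1(\Om)\subset C^{1,1/2}(\overline\Om)$, with the $W^{2,4}$ norm $\|\cdot\|$. For $\om\in X$ with $\|\om\|\le1$, we set
\begin{equation}\label{ansatz}
v=\sum_iPU_i+\sum_ib_i\cdot\Theta_i+\om .
\end{equation}
The parameters $\ell_i\in\rr$ and $b_i\in\rr^2$ are fixed by requiring $v(\xi_i)=U_i(\xi_i)$ and $\nabla v(\xi_i)=0$, that is,
\begin{equation}\label{param}
R_i(0)+\om(\xi_i)=0,\qquad b_i=-\nabla R_i(0)-\nabla\om(\xi_i).
\end{equation}
By \eqref{R}, we have $\pl_{\ell_j}R_i(0)=-\si_i\de_{ij}+o(1)$ uniformly for bounded $\ell$. So \eqref{param} has exactly one solution with $\ell$ in any sufficiently large fixed cube. This solution is a bounded $C^1$ function of $\xi$ and of the values $\om(\xi_i),\nabla\om(\xi_i)$, with bounded derivatives.

Put $T_i\om(x)=\om(x)-\om(\xi_i)-\nabla\om(\xi_i)\cdot(x-\xi_i)$. In $B^i$, with $y=x-\xi_i$,
\begin{equation}\label{phi}
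\begin{gathered}
v=U_i+\phi_i,\qquad\phi_i=T_i\om+S_i,\\
S_i=R_i(y)-R_i(0)-\nabla R_i(0)\cdot y+b_i\cdot(\Theta(y)-y).
\end{gathered}
\end{equation}
As a function of $y$, $S_i$ is $O(r^2)$, and so are its derivatives in $(\xi,\ell,b)$. Hence
\begin{equation}\label{phib}
|\phi_i|+r|\nabla\phi_i|\le C(r^2+\|\om\|r^{3/2}).
\end{equation}
Finally, define
\[
\mathcal F_\xi(\om)=\Delta\om+g(v)-\sum_ig(U_i),\qquad\hbox{so that}\quad\Delta v+g(v)=\mathcal F_\xi(\om)+\sum_ib_i\cdot\Delta\Theta_i .
\]
We first solve $\mathcal F_\xi(\om)=0$, and then choose $\xi$ so that $b=0$.

\section{The linearized problem}\label{s3}

For a function $\phi$ on $B_R$, write $[\phi]=\sup_{B_R}r^{-3/2}|\phi|$. The following estimate is used in all four theorems.

\begin{prop}\label{lin}
Fix $K$. There is $C>0$ with the following property for large $p$. Let $U$ be as in \eqref{UM}, let $R\le\de_K$, and let $\phi\in W^{2,4}(B_R)$ satisfy $\phi(0)=0$ and $\nabla\phi(0)=0$. Then, with norms taken in $B_R$,
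\[
[\phi]+\|\Delta\phi\|_4\le C\big(\|\Delta\phi+g'(U)\phi\|_4+R^{-3/2}\|\phi\|_\infty\big).
\]
\end{prop}

\begin{lemma}\label{kernel}
If $\Delta\phi+|y|^{\al_j-2}e^{\Gamma_j}\phi=0$ and $|\phi|\le C|y|^{3/2}$ in $\rr^2\setminus\{0\}$, then $\phi=0$.
\end{lemma}
\begin{proof}
In the variable $t=\ln|y|$, a Fourier coefficient of order $m\ge0$ solves $\ddot\psi-m^2\psi+V_j\psi=0$, with $|\psi|\le Ce^{3t/2}$. One solution of this ODE is
\[
\psi_m=e^{mt}\big(2m-\al_j\tanh(\al_jt/2)\big).
\]
The second solution $\psi_m\int\psi_m^{-2}$ is unbounded at $-\infty$, so $\psi$ is a multiple of $\psi_m$. If $m\le1$, then $\psi_m$ is not $O(e^{3t/2})$ at $-\infty$. If $m\ge2$, it is not $O(e^{3t/2})$ at $+\infty$, because $2m\ne\al_j$ by \eqref{nonres} and $\al_1=2$. So $\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
The statement is scale invariant, so let $R=1$. If it fails, then along a sequence $p\to\infty$ we have
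\[
[\phi]+\|\Delta\phi\|_4=1,\qquad\|\Delta\phi+g'(U)\phi\|_4+\|\phi\|_\infty\to0 .
\]
Interior estimates and Morrey's inequality give $[\phi]\le C(\|\Delta\phi\|_4+\|\phi\|_\infty)$. So it suffices to prove that $\|g'(U)\phi\|_4\to0$.

Let $\phi^j(y)=\de_j^{-3/2}\phi(\de_jy)$, extended by zero outside $B_{1/\de_j}$. Then $|\phi^j|\le|y|^{3/2}$. By Lemma \ref{radial}(i),
\[
\|g'(U)\phi\|_4^4\le C\sum_{j\le K}\int_{\rr^2}\min\{|y|,|y|^{-1}\}^4\big(|y|^{-3/2}|\phi^j|\big)^4\frac{dy}{|y|^2}.
\]
Pass to a subsequence. If $\de_j$ stays away from zero, then $\phi^j\to0$ uniformly. If $\de_j\to0$, we use that the rescaling preserves the $L^4$ norm of the Laplacian. Thus $\phi^j$ converges locally uniformly to a function satisfying the hypotheses of Lemma \ref{kernel}, hence to zero. Dominated convergence concludes the proof.
\end{proof}

For $\xi\in\mathcal C$ and bounded $\ell$, define $\mathcal L:X\to L^4(\Om)$ by
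\[
\mathcal L\om=\Delta\om+\sum_i\mathbf 1_{B^i}\,g'(U_i)\,T_i\om .
\]

\begin{lemma}\label{inv}
The operator $\mathcal L$ is invertible, and $\|\om\|\le C\|\mathcal L\om\|_4$.
\end{lemma}
\begin{proof}
Proposition \ref{lin}, applied to $T_i\om$ in each $B^i$, gives
\[
\|\om\|\le C\|\Delta\om\|_4\le C(\|\mathcal L\om\|_4+\|\om\|_{C^1}).
\]
Since $|g'(U_i)T_i\om|\le C\V r^{-1/2}\|\om\|$, estimate \eqref{weights} gives
\[
\|\om\|_{C^1}\le C\|\Delta\om\|_3\le C\|\mathcal L\om\|_4+Ce^{-cp}\|\om\| .
\]
This proves the estimate. For fixed $p$, the operator $\mathcal L$ is a compact perturbation of $\Delta$, so it is also onto.
\end{proof}

\section{The fixed point argument}\label{s4}

\begin{prop}\label{red}
There is $\tau_0>0$ such that, for large $p$ and every $\xi\in\mathcal C$, the equation $\mathcal F_\xi(\om)=0$ has exactly one solution $\om_\xi$ with $\|\om_\xi\|\le\tau_0$. The map $\xi\mapsto\om_\xi$ is $C^1$ into $W^{1,4}(\Om)$, and
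\[
\|\om_\xi\|+\|\pl_\xi\om_\xi\|_{W^{1,4}}\le Ce^{-cp}.
\]
The corresponding parameters $\ell(\xi)$ and $b(\xi)$ are bounded in $C^1(\mathcal C)$, and
\begin{equation}\label{b}
b_i\to-\frac\pi{\si_i}\nabla_{\xi_i}\Psi_\si\qquad\hbox{in }C^1(\mathcal C).
\end{equation}
\end{prop}
\begin{proof}
Outside $\bigcup_iB^i$, all the terms containing $g$ are exponentially small, together with their first variations. The same holds for $g(U_j)$ in $B^i$ when $j\ne i$. So the only nonlinear term to be estimated is $g(U_i+\phi_i)-g(U_i)$ in $B^i$. In the coordinate $y=x-\xi_i$, its first variation is
\begin{equation}\label{var}
g'(v)\,(T_i\dot\om+\dot S_i)+\big(g'(v)-g'(U_i)\big)\,\pl_\ell U_i\,\dot\ell_i .
\end{equation}

\emph{Claim 1. Existence and uniqueness.} For $\om=0$ the nonlinear term is $O(\V)$, by Lemma \ref{env} and \eqref{phib}. Hence $\|\mathcal F_\xi(0)\|_4\le Ce^{-cp}$.

Let $\mathcal L_0$ be the operator $\mathcal L$ with the parameter $\ell$ that corresponds to $\om=0$. Take $\|\dot\om\|\le1$. By Lemma \ref{env} and \eqref{phib}, the expression \eqref{var} differs from $g'(U_i)T_i\dot\om$ by
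\begin{equation}\label{err}
O(\V+\|\om\|\V r^{-1/2}).
\end{equation}
The value of $\ell$ changes by $O(\|\om\|)$ when $0$ is replaced by $\om$. This changes $g'(U_i)T_i\dot\om$ by a term of the same size \eqref{err}. By \eqref{weights},
\[
\|D\mathcal F_\xi(\om)-\mathcal L_0\|_{X\to L^4}\le C\|\om\|+Ce^{-cp}.
\]
By Lemma \ref{inv}, the map $\om\mapsto\om-\mathcal L_0^{-1}\mathcal F_\xi(\om)$ is a contraction of a small fixed ball. Its fixed point has norm at most $Ce^{-cp}$, and $D\mathcal F_\xi(\om_\xi)$ has a uniformly bounded inverse.

\emph{Claim 2. Dependence on $\xi$.} Fix $\xi^0$. For $\xi$ near $\xi^0$, choose diffeomorphisms $\Phi_\xi$ of $\overline\Om$, smooth in $\xi$, with $\Phi_{\xi^0}=\mathrm{id}$. We require $\Phi_\xi(x)=x+\xi_i-\xi_i^0$ on $B_\rho(\xi_i^0)$, and $\Phi_\xi(x)=x$ outside the balls $B_{2\rho}(\xi_i^0)$. The map
\[
\widetilde{\mathcal F}(\xi,\tilde\om)=\mathcal F_\xi(\tilde\om\circ\Phi_\xi^{-1})\circ\Phi_\xi
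\]
is $C^1$ with values in $L^4$.

Let $\xi$ vary with $\tilde\om$ fixed. Then $\om(\xi_i)$, $\nabla\om(\xi_i)$ and the function $y\mapsto T_i\om(\xi_i+y)$ on $B_\rho$ do not change. So the nonlinear term varies by \eqref{var} with $\dot\om=0$, which has size \eqref{err}. The variation of the coefficients of the pulled back Laplacian contributes $O(\|\tilde\om\|)$ in $L^4$. Thus $\|\pl_\xi\widetilde{\mathcal F}\|_4\le Ce^{-cp}$ at the solution.

By the implicit function theorem, $\tilde\om_\xi=\om_\xi\circ\Phi_\xi$ is $C^1$ into $X$, and $\|\pl_\xi\tilde\om_\xi\|\le Ce^{-cp}$ at $\xi^0$. This gives the bound on $\pl_\xi\om_\xi$. It also shows that $\om_\xi(\xi_i)$ and $\nabla\om_\xi(\xi_i)$ are $O(e^{-cp})$ in $C^1(\mathcal C)$. Now \eqref{b} follows from \eqref{R}, \eqref{param} and the symmetry of $G$.
\end{proof}

We denote by $v_\xi$ the function \eqref{ansatz} with $\om=\om_\xi$. It satisfies
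\begin{equation}\label{eqv}
\Delta v_\xi+g(v_\xi)=\sum_ib_i(\xi)\cdot\Delta\Theta_i .
\end{equation}
If $b(\xi)=0$, then $u=v_\xi/p$ solves \eqref{pb} and satisfies \eqref{tower}.

\begin{rmk}
Suppose that $\Om=-\Om$, $0\in\Om$ and $N=1$. By uniqueness $v_0$ is even, so $b(0)=0$. This gives a tower centred at the origin, as in \cite{PR}, whether or not the origin is a stable critical point of $h$.
\end{rmk}

\section{The reduced problem}\label{s5}

Let $J(v)=\int_\Om\big(\frac12|\nabla v|^2-\int_0^vg\big)$ and $F_p(\xi)=J(v_\xi)$. Define the $2N\times2N$ matrix
\[
\mathcal A_{(i,l),(j,m)}=-\int_\Om\pl_{\xi_i^l}v_\xi\ \Delta\Theta_j^m .
\]

\begin{lemma}\label{A}
We have $\nabla F_p=\mathcal Ab$. Uniformly in $\mathcal C$,
\[
\mathcal A=2\pi\operatorname{diag}(\si_1I_2,\dots,\si_NI_2)+O(\ve^2)+o(1),\qquad\nabla F_p=-2\pi^2\nabla\Psi_\si+O(\ve^2)+o(1).
\]
In particular, for small $\ve$ and large $p$, the critical points of $F_p$ are the zeros of $b$.
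\end{lemma}
\begin{proof}
The first identity follows from \eqref{eqv}. The support of $\Delta\Theta_j$ is an annulus around $\xi_j$. On it, \eqref{far} and Proposition \ref{red} give
\[
\pl_{\xi_i^l}v_\xi=2\pi\si_i\pl_{\xi_i^l}G(\cdot,\xi_i)+\pl_{\xi_i^l}b_j\cdot\Theta_j-\de_{ij}\,b_j\cdot\pl_l\Theta_j+o(1)\qquad\hbox{in }L^4 .
\]
Differentiating $-\int_\Om G(x,z)\Delta\Theta_j^m(x)\,dx=\Theta_j^m(z)$ at $z=\xi_i$ shows that the first term contributes $2\pi\si_i\de_{ij}\de_{lm}$. The second contributes $O(\ve^2)+o(1)$, by \eqref{b}. The third contributes zero, because $\pl_l\Theta$ is even and $\Delta\Theta$ is odd. The expansion of $\nabla F_p$ now follows from \eqref{b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The set $\mathcal D$ is connected. So we may take for $\mathcal C$ the closure of a smooth connected open set containing $\mathcal K$. Let $O\subset\mathcal C$ be a neighbourhood of $\mathcal K$. Choose first $\ve$ small and then $p$ large. By Lemma \ref{A}, the function $-F_p/(2\pi^2)$ is then, up to an additive constant, as close to $\Psi_\si$ in $C^1(\overline O)$ as we wish. It therefore has a critical point $\xi\in O$, and $v_\xi/p$ solves \eqref{pb}.

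The exponent $c$ does not depend on $\ve$, and neither does the bound on $\ell$. A diagonal argument, with $O$ shrinking to $\mathcal K$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set of maximum points of $h$ is compact and stable. Apply Theorem \ref{thm2} with $N=1$ and $\si=\gamma_k$. The estimates for $\ell_p$ and $\nabla h(\xi_p)$ follow from \eqref{R} and \eqref{param} with $b=0$. In $B_\rho(\xi_p)$ we have $pu_p=U+\phi$, with $|\phi|+r|\nabla\phi|\le Cr^{3/2}$. The limit profiles thus follow from Lemma \ref{radial}.

Consider the annuli where $\ln r$ is within distance $1$ of the logarithm of one of the first $k-1$ nodal radii of $U$. By Lemma \ref{radial}, $r|\pl_rU|\ge c$ on these annuli. For a small fixed $r_0$, estimate \eqref{lower} gives $|U|\ge c>|\phi|$ in the rest of $B_{r_0}(\xi_p)$. So the nodal set in this ball consists of $k-1$ disjoint radial graphs. Outside the ball, $pu_p-2\pi\gamma_kG(\cdot,\xi_p)\to0$ in $C^1$ up to $\pl\Om$. By Hopf's lemma, $u_p>0$ there.
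\end{proof}

\section{Isolated blow-up: classification}\label{s6}

The core of Theorem \ref{thm3} is the following local statement. It says that the scale invariant bound forces a solution to be close to the exact radial one.

\begin{prop}\label{rigid}
For every $C_0>0$ there are $K$, $C$ and $p_0$ with the following property. Let $p\ge p_0$ and let $v$ solve $-\Delta v=g(v)$ in $\overline B_R$, with
\[
v(0)=p=\max|v|,\qquad r^2g'(v)\le C_0,\qquad\osc_{\pl B_R}v\le C_0 .
\]
Then $R\le e^{t_K}$ and $|v-pw|\le C(r/R)^{3/2}$ in $B_R$.
\end{prop}
\begin{proof}
Let $U=pw$, so that $\de_j=e^{t_j}$, and let $\phi=v-U$. Then $\phi(0)=0$ and $\nabla\phi(0)=0$. Since $|\Delta v|\le C_0r^{-2}$, Lemma \ref{osc} gives
\begin{equation}\label{oscphi}
\osc_{\pl B_r}\phi\le C\qquad\hbox{for all }r\le R .
\end{equation}
Choose $K$ with $\al_{K-1}^2/2>C_0$. For a small fixed $\tau>0$, let $r_*$ be the largest radius in $(0,\min\{R,\de_{K-1}\}]$ such that $|\phi|\le\tau$ in $\overline B_{r_*}$. If $r_*=\de_{K-1}$, then on $\pl B_{r_*}$ we would have $r^2g'(v)\ge(1-C\tau)V(t_{K-1})>C_0$. Hence $r_*<\de_{K-1}$.

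In $B_{r_*}$, Lemma \ref{env} gives $|\Delta\phi+g'(U)\phi|\le C\tau[\phi]\V r^{-1/2}$. The $L^4$ norm of $\V r^{-1/2}$ is bounded. For small $\tau$, Proposition \ref{lin} therefore yields
\begin{equation}\label{inner}
|\phi|\le C(r/r_*)^{3/2}\qquad\hbox{in }B_{r_*}.
\end{equation}
For $r\le\min\{R,\de_K\}$ we have $|\Delta\phi|\le Cr^{-2}$. So the circular mean of $\phi$ has bounded second derivative with respect to $\ln r$. Together with \eqref{oscphi}, this gives
\begin{equation}\label{outer}
|\phi|\le C\big(1+\ln^2(r/r_*)\big)\qquad\hbox{for }r_*\le r\le\min\{R,\de_K\}.
\end{equation}
It now suffices to prove that $R/r_*$ is bounded. Indeed, then $R\le C\de_{K-1}\le\de_K$, and \eqref{inner}--\eqref{outer} give the estimate.

Suppose that $R/r_*\to\infty$ along a sequence $p\to\infty$. Then $\max_{\pl B_{r_*}}|\phi|=\tau$. A subsequence of $\phi(r_*\cdot)$ converges in $C^1_{\rm loc}(\rr^2\setminus\{0\})$ to a function $\phi_\infty\not\equiv0$. This function is $O(r^{3/2})$ at the origin and has uniformly bounded oscillation on circles. We may assume that one of two cases occurs.

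\emph{Case 1: $|\ln(r_*/\de_j)|\to\infty$ for every $j\le K$.} By Lemma \ref{env}, $\phi_\infty$ is harmonic in $\rr^2$. Its circular means vanish, so it is bounded, and hence zero. This is a contradiction.

\emph{Case 2: $r_*/\de_j$ has a positive finite limit for some $j$.} Let $\psi=\lim(-1)^{j-1}\phi(\de_j\cdot)/m_j$, which is a nonzero multiple of a dilation of $\phi_\infty$. By Lemma \ref{radial}, the function $\Gamma=\Gamma_j+\psi$ solves
\[
-\Delta\Gamma=|y|^{\al_j-2}e^{\Gamma}\qquad\hbox{in }\rr^2 .
\]
The singularity at the origin is removable because $\psi$ is bounded there. Let $\lambda(t)$ be the mean of $\al_jt+\Gamma$ over the circle $|y|=e^t$. Jensen's inequality gives $\ddot\lambda\le-e^\lambda$. So $\lambda$ is concave and its slope is eventually negative. Since $\Gamma$ has bounded oscillation on circles, $\int_{\rr^2}|y|^{\al_j-2}e^\Gamma<\infty$.

By (F1) in the Appendix and \eqref{nonres}, $\Gamma$ is a dilation of $\Gamma_j$, possibly translated when $j=1$. As $\Gamma-\Gamma_j=O(r^{3/2})$ at the origin, we get $\Gamma=\Gamma_j$. This contradicts $\psi\not\equiv0$.
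\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{tower} and \eqref{R}, a tower satisfies $pu_p=U_i+O(1)$ in $B^i$, and $pu_p$ is bounded elsewhere. So the last assertion follows from Lemmas \ref{radial} and \ref{env}. Now suppose that $u=u_p$ has isolated blow-up, and put $v=pu$. We pass to subsequences freely.

\emph{Step 1. The centres.} Let $\Om_i$ be the set of $x\in\overline\Om$ with $|x-x_i|=\min_j|x-x_j|$. Let $\xi_i$ be a maximum point of $|u|$ on $\Om_i$. Then $p|u(\xi_i)|^{p-1}\to\infty$, and \eqref{iso} gives
\[
|\xi_i-x_i|^2\le C_0\big(p|u(\xi_i)|^{p-1}\big)^{-1}\to0 .
\]
So $\xi_i\to\xi_i^*$, the point $\xi_i\in\Om$ is a local extremum of $u$, and
\begin{equation}\label{iso2}
p|x-\xi_i|^2|u(x)|^{p-1}\le4C_0\qquad\hbox{in }\Om_i .
\end{equation}
Fix $\rho\in(0,1)$ small compared with the distances between the points $\xi^*_i$, and with the distances to $\pl\Om$ of those that lie in $\Om$. Set
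\[
d_i=\min\{\rho,\tfrac12\dist(\xi_i,\pl\Om)\},\qquad v_i(y)=d_i^{\frac2{p-1}}v(\xi_i+d_iy),\qquad M_i=|v_i(0)|/p .
\]
On $\widehat\Om_i=(\Om_i-\xi_i)/d_i\supset \overline B_1$ we have $-\Delta v_i=g(v_i)$ and $|g(v_i)|\le CM_i|y|^{-2}$.

\emph{Step 2. A first bound on the mass.} The function
\[
\tilde v(y)=p\,v_i\big(M_i^{-(p-1)/2}y\big)/v_i(0)
\]
solves the same equation in $\overline B_L$, where $L=M_i^{(p-1)/2}$. It satisfies $\tilde v(0)=p=\max|\tilde v|$ and $r^2g'(\tilde v)\le4C_0$. By Lemma \ref{osc}, its oscillation on $\pl B_{L/p}$ is bounded. Proposition \ref{rigid} with $R=L/p$ gives $L/p\le e^{Cp}$, that is, $M_i\le C$. With Lemma \ref{env}, it also gives $\int_{B_{1/p}}|g(v_i)|\le CM_i\le C$. Consequently
\[
I_i:=\int_{B_1}|g(v_i)|\le C\ln p .
\]

\emph{Step 3. Green's representation.} Write $d(x)=\dist(x,\pl\Om)$. Let $x\in\Om\cap \overline B_\rho(\xi_i)$ and $z\in\Om_j$ with $j\ne i$. By (F2),
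\[
G(x,z)\le Cd(x)d(z)\le Cd(x)(d_j+|z-\xi_j|).
\]
We have $\int_{B_{d_j}(\xi_j)}|g(v)|=d_j^{-2/(p-1)}I_j$. Moreover, \eqref{iso2} gives $|g(v)|\le C|z-\xi_j|^{-2-2/(p-1)}$ in $\Om_j$. So $\Om_j$ contributes $O(d(x)(1+I_j))$ to $v(x)$.

Fix $A\ge1$. For $y\in\widehat\Om_i$ with $|y|\le\min\{A,\rho/d_i\}$, we obtain
\begin{equation}\label{green}
v_i(y)=\int_{\widehat\Om_i}G_i(y,z)g(v_i(z))\,dz+O\big(d_i(1+\max_jI_j)\big).
\end{equation}
Here $G_i$ is the Green function of $(\Om-\xi_i)/d_i$. By (F2),
\[
G_i(y,z)\le C\ln\Big(1+\frac{1+|z|}{|y-z|^2}\Big).
\]
Suppose also that $|y|\ge p^{-2}$. In \eqref{green}, the region $|z-y|\le|y|/2$ contributes $O(\ln p)$. The rest of $B_{2A}$ contributes $O(\ln^2p)$, and the region $|z|\ge2A$ contributes $O(1)$. So $|v_i(y)|\le C\ln^2p$, and $g(v_i(y))$ is exponentially small for these $y$. By Step 2, all the $I_i$ are therefore bounded. A second use of \eqref{green} shows that $v_i$ is bounded on $\pl B_1$.

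We also have $M_i\ge1/2$. Otherwise $|g(v_i)|\le CM_i\min\{1,|y|^{-2}\}$, and \eqref{green} at $y=0$ gives $pM_i\le C(M_i+d_i)$. This is impossible, because $M_i=d_i^{2/(p-1)}|u(\xi_i)|\ge d_i/2$.

\emph{Step 4. The local profile, and exclusion of the boundary.} We can now apply Proposition \ref{rigid} to $\tilde v$ with $R=L$. It gives $\ln L\le t_K$ and
\begin{equation}\label{close}
|v_i-U|\le C|y|^{3/2}\qquad\hbox{in }B_1,
\end{equation}
where $U$ is the radial solution with $U(0)=v_i(0)$. In particular $U$ is bounded on $\pl B_1$, which means that $|Y(\ln L)|\le C/p$. By \eqref{lower}, $\ln L$ is within a bounded distance of some $z_{k_i}$ with $k_i<K$. So $U=U_{\si_i,\ell}$ for a fixed $\si_i\in\Sigma$, and we may assume that $\ell$ converges. By \eqref{close}, \eqref{weights} and \eqref{far}, we get $\int_{B_1}g(v_i)\to2\pi\si_i$.

Suppose that $d_i\to0$. Then $\widehat\Om_i$ converges to a half-plane, and $G_i$ converges to its Green function. Let $y^*\ne0$ be the reflection of the origin in the boundary of this half-plane. By Step 3 and dominated convergence in \eqref{green},
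\[
v_i(y)\to\si_i\ln\frac{|y-y^*|}{|y|},\qquad\hbox{so that}\quad v_i-U\to\si_i\big(\ln|y-y^*|-\lim\ell\big)\quad\hbox{in }B_1\setminus\{0\}.
\]
The last function has nonzero gradient at the origin, which contradicts \eqref{close}. Hence $\xi^*\in\mathcal D$, and $d_i=\rho$ for all $i$.

\emph{Step 5. Identification with $v_\xi$.} In the original variables, $v=U_i+\phi_i$ in $B^i$, with $\ell_i$ bounded and $|\phi_i|\le Cr^{3/2}$. Since $\int_\Om|g(v)|\le C$, Green's formula and \eqref{iso2} show that $v$ is bounded outside these balls. Put $\om=v-\sum_iPU_i$. Then
\[
-\Delta\om=g(v)-\sum_ig(U_i).
\]
As $\phi_i$ and $\nabla\phi_i$ vanish at $\xi_i$, the relations \eqref{param} and \eqref{phi} hold with $b=0$. In $B^i$ we find
\[
\mathcal L\om=-\big(g(U_i+\phi_i)-g(U_i)-g'(U_i)\phi_i\big)-g'(U_i)S_i+O(e^{-cp})=O(\V+e^{-cp}).
\]
Elsewhere $\mathcal L\om=O(e^{-cp})$. By Lemma \ref{inv}, $\|\om\|\le Ce^{-cp}$, which proves \eqref{tower}. Also $\mathcal F_\xi(\om)=0$. By the uniqueness in Proposition \ref{red}, for any fixed $\ve$ and large $p$,
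\begin{equation}\label{ident}
v=v_\xi,\qquad b(\xi)=0 .
\end{equation}
Finally, \eqref{b} gives $\nabla\Psi_\si(\xi^*)=0$.
\end{proof}

\section{Local uniqueness and Morse index}\label{s7}

Let $\xi^*$ be a non-degenerate critical point of $\Psi_\si$. By \eqref{b}, the map $b$ has exactly one zero $\xi=\xi_p$ in a small fixed ball around $\xi^*$, and $\xi_p\to\xi^*$. By \eqref{ident}, every tower of type $(\si,\xi^*)$ is eventually equal to $v_{\xi_p}/p$. This proves existence and uniqueness in Theorem \ref{thm4}. It also shows that $v=v_{\xi_p}$ does not depend on $\ve$ for large $p$.

It remains to study the form $Q(\psi)=\int_\Om(|\nabla\psi|^2-g'(v)\psi^2)$ on $H^1_0(\Om)$. Let
\[
\mathcal T=\operatorname{span}\{\pl_{\xi_i^l}v_\xi\},\qquad E=\Big\{\psi\in H^1_0(\Om):\int_\Om\psi\,\Delta\Theta_i=0\ \hbox{ for all }i\Big\}.
\]
The matrix $\mathcal A$ is invertible, so $H^1_0(\Om)=\mathcal T\oplus E$. Differentiating \eqref{eqv} at a zero of $b$ gives
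\[
Q(\pl_{\xi_i^l}v_\xi,\psi)=-\sum_j\pl_{\xi_i^l}b_j\cdot\int_\Om\psi\,\Delta\Theta_j .
\]
Hence $\mathcal T$ and $E$ are $Q$-orthogonal. By Lemma \ref{A} and \eqref{b}, the matrix of $Q$ on $\mathcal T$ is
\begin{equation}\label{QT}
\mathcal A\,Db=-2\pi^2D^2\Psi_\si(\xi^*)+O(\ve^2)+o(1).
\end{equation}
For small $\ve$ this matrix is non-degenerate, with index $n_+$. Theorem \ref{thm4} is thus a consequence of the following proposition.

\begin{prop}\label{QE}
For small $\ve$ and large $p$, the restriction of $Q$ to $E$ is non-degenerate and has index $\sum_i(4k_i^2-k_i-2)$.
\end{prop}

We decouple the towers and deform each of them to a radial solution. Fix $i$, move $\xi_i$ to the origin, and write $B=B_\rho$. We join $v|_B$ to $U_{\si_i,\ln\rho}$ by a continuous path. First we use $U_i+s\phi_i$, with $s$ going from $1$ to $0$. Then we use $U_{\si_i,\ell}$, with $\ell$ going from $\ell_i$ to $\ln\rho$.

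Every function on this path has the form $\bar v=U+s\phi$, where $0\le s\le1$ and both $U$ and $U+\phi$ are exact solutions in $B$. (On the second part of the path, $\phi=0$.) By \eqref{phib},
\begin{equation}\label{phic}
|\phi|+r|\nabla\phi|\le C(r^2+e^{-cp}r^{3/2}).
\end{equation}
For $\kappa>0$ consider the form
\[
Q_{\bar v,\kappa}(\psi)=\int_B\big(|\nabla\psi|^2-g'(\bar v)\psi^2\big)+\frac1\kappa\int_{\pl B}\psi^2\qquad\hbox{on}\quad\Big\{\psi\in H^1(B):\int_B\psi\,\Delta\Theta=0\Big\}.
\]
For $\kappa=0$ we drop the boundary term and require $\psi\in H^1_0(B)$.

\begin{lemma}\label{hom}
Fix $\kappa_0>0$. For small $\ve$ and large $p$, the form $Q_{\bar v,\kappa}$ is non-degenerate for all $\bar v$ on the path and all $\kappa\in[0,\kappa_0]$.
\end{lemma}
\begin{proof}
Write $\bar L=\Delta+g'(\bar v)$ and $Z=\pl_\ell U$.

\emph{Claim 1. $\|\bar LZ\|_4+\|\bar L\nabla\bar v\|_4\le Ce^{-cp}$.} We have $\bar LZ=(g'(\bar v)-g'(U))Z$, and
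\[
\bar L\nabla\bar v=\nabla\big[g(U+s\phi)-(1-s)g(U)-sg(U+\phi)\big].
\]
The bracket vanishes to second order at $\phi=0$. By Lemma \ref{env}, its gradient is at most
\[
C\V r^{-2}\big(\phi^2|\nabla U|+|\phi||\nabla\phi|\big)\le C\V .
\]
The claim follows from \eqref{phic} and \eqref{weights}.

\emph{Claim 2. $Z(0)\ne0$, $\nabla Z(0)=\nabla\bar v(0)=0$, and $D^2\bar v(0)$ is invertible.} We have $Z(0)=-\frac2{p-1}U(0)$, and the statement on the gradients is clear. The matrix $\de_1^2D^2U(0)=-\frac12\de_1^2g(U(0))I_2$ converges to a nonzero multiple of $I_2$. On the other hand, $\phi(\de_1\cdot)\to0$ in $C^2_{\rm loc}$, by \eqref{phic} and Schauder estimates for the equation $-\Delta\phi=g(U+\phi)-g(U)$.

\emph{Conclusion.} Suppose that, along a sequence $p\to\infty$, there are nonzero elements $\psi$ in the kernel. Then for some $\beta\in\rr^2$,
\[
\bar L\psi=\beta\cdot\Delta\Theta\ \hbox{ in }B,\qquad\psi+\kappa\pl_r\psi=0\ \hbox{ on }\pl B,\qquad\int_B\psi\,\Delta\Theta=0 .
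\]
By Claim 2 we can write
\[
\psi=\mu_0Z+\mu\cdot\nabla\bar v+\beta\cdot(\Theta-y)+\eta,\qquad\eta(0)=0,\quad\nabla\eta(0)=0 .
\]
We normalize by $|\mu_0|+|\mu|+|\beta|+\|\eta\|_\infty=1$. Since $\Theta-y$ vanishes near the origin, Claim 1 gives $\|\bar L\eta\|_4\to0$. Also $\|(g'(\bar v)-g'(U))\eta\|_4\le Ce^{-cp}[\eta]$. Proposition \ref{lin} then gives $[\eta]\le C$, and \eqref{weights} gives $\|\Delta\eta\|_3\to0$. So $\eta-\eta^h\to0$ in $C^1(\overline B)$, where $\eta^h$ is the harmonic function with the boundary values of $\eta$.

Near $\pl B$ we have $\Theta=0$ and $Z\to\si_i$ in $C^1$, and $\bar v$ is bounded in $C^2$ independently of $\ve$. Hence the harmonic function $\zeta=\eta^h+\mu_0\si_i-\beta\cdot y$ satisfies
\[
|\zeta+\kappa\pl_r\zeta|\le C_1|\mu|+o(1)\qquad\hbox{on }\pl B,
\]
with $C_1$ independent of $\ve$. By the maximum principle, $\|\zeta\|_\infty\le C_1|\mu|+o(1)$. Since $\zeta(0)=\mu_0\si_i+o(1)$ and $\nabla\zeta(0)=-\beta+o(1)$, we obtain
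\begin{equation}\label{e1}
|\mu_0|+|\beta|+\|\eta\|_\infty\le C_2|\mu|+o(1),
\end{equation}
with $C_2$ independent of $\ve$.

On the support of $\Delta\Theta$, the function $\bar v$ equals $-\si_i\ln r$ plus a function harmonic in $B$, up to $o(1)$ in $C^1$. Harmonic functions are orthogonal to $\Delta\Theta$, and $\int\Delta\Theta^l\,\pl_m\ln r=-2\pi\de_{lm}$. So the constraint reads
\[
2\pi\si_i\,\mu-\|\nabla\Theta^1\|_2^2\,\beta=o(1).
\]
Thus $|\mu|\le O(\ve^2)|\beta|+o(1)$. For small $\ve$, this and \eqref{e1} contradict the normalization.
\end{proof}

\begin{proof}[Proof of Proposition \ref{QE}]
Let $\Om'=\Om\setminus\bigcup_iB^i$. On this set $g'(v)\to0$ uniformly. By the Poincar\'e and trace inequalities, there is $\kappa_0$ such that
\begin{equation}\label{ext}
\int_{\Om'}\big(|\nabla\psi|^2-g'(v)\psi^2\big)\ge\frac12\int_{\Om'}|\nabla\psi|^2+\frac1{\kappa_0}\sum_i\int_{\pl B^i}\psi^2\qquad\hbox{for }\psi\in H^1_0(\Om).
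\end{equation}
For fixed $p$, the eigenvalues of $Q_{\bar v,\kappa}$ are continuous along the path and in $\kappa\in[0,\kappa_0]$. As $\kappa\downarrow0$, they increase to the Dirichlet eigenvalues. By Lemma \ref{hom}, all the forms attached to the $i$-th tower have the same index $n_i$.

Taking $\kappa=0$ and extending by zero, we find a subspace of $E$ of dimension $\sum n_i$ on which $Q$ is negative definite. Taking $\kappa=\kappa_0$ and using \eqref{ext}, we find a subspace of $E$ of codimension at most $\sum n_i$ on which $Q$ is positive definite. Hence $Q|_E$ is non-degenerate, with index $\sum n_i$.

To compute $n_i$, take $\kappa=0$ and $\bar v=U_{\si_i,\ln\rho}$. This is the radial Dirichlet solution with $k_i$ nodal regions in the disc $B$. Apply the splitting $\mathcal T\oplus E$ to this solution, in the domain $B$. The Robin function of a disc has a non-degenerate maximum at the centre, so by \eqref{QT} the form is positive definite on $\mathcal T$. Thus $n_i$ is the full Morse index of the radial solution. By (F3), it equals $4k_i^2-k_i-2$.
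\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Consider a tower with $N=1$ and height $j$. By \eqref{ident}, \eqref{phib} and Lemmas \ref{radial} and \ref{env}, the maximum of $p|x-\xi_p|^2|u_p|^{p-1}$ tends to $\al_j^2/2$. This quantity also tends to $\al_j^2/2$ uniformly on $\pl B_{\de_j}(\xi_p)$. For every $\xi$, that circle contains a point at distance at least $\de_j$ from $\xi$. Hence $\Lambda(u_p)\to\al_j^2/2$.

Theorem \ref{thm4} therefore provides $2k\nu$ distinct solutions with $\Lambda\le C_0$, one for each sign, each height $j\le k$ and each critical point of $h$. Their nodal regions are counted as in the proof of Theorem \ref{thm1}.

Suppose that further nontrivial solutions with $\Lambda\le C_0$ exist along a sequence $p\to\infty$. Testing \eqref{pb} with $u$ gives $\|u\|_\infty^{p-1}\ge\lambda_1(\Om)$. So a subsequence has isolated blow-up at one point of $\overline\Om$. By Theorem \ref{thm3} we may assume that it is a tower, and its height is at most $k$. This contradicts the uniqueness in Theorem \ref{thm4}.
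\end{proof}

\section{Appendix: Useful facts}

\subsection{Quoted results}
\begin{enumerate}
\item[(F1)] Let $\Gamma$ solve $-\Delta\Gamma=|y|^{\al-2}e^\Gamma$ in $\rr^2$, with $\int|y|^{\al-2}e^\Gamma<\infty$. If $\al>2$ and $\al\notin2\mathbb N$, then $\Gamma=\ln\frac{2\al^2\de^\al}{(\de^\al+|y|^\al)^2}$ for some $\de>0$ \cite{PT}. If $\al=2$, the same holds up to a translation \cite{CL}.
\item[(F2)] In a smooth bounded planar domain, $0<G(x,z)\le C\ln\big(1+d(x)d(z)|x-z|^{-2}\big)$, where $d$ is the distance to the boundary \cite[Chapter 6]{CZ}.
\item[(F3)] For fixed $k$ and large $p$, the radial solution of \eqref{pb} in a disc with $k$ nodal regions has Morse index $4k^2-k-2$ \cite[Theorem 1.1]{ADI}.
\end{enumerate}

\subsection{Oscillation on circles}
\begin{lemma}\label{osc}
Let $v\in C^2(B_R)\cap C(\overline B_R)$ satisfy $|\Delta v|\le C_0r^{-2}$. Then, with a universal constant $C$,
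\[
\osc_{\pl B_r}v\le C\Big(C_0+\frac rR\osc_{\pl B_R}v\Big)\qquad\hbox{for }0<r\le R .
\]
\end{lemma}
\begin{proof}
Any two points of $\pl B_r$ are exchanged by a reflection in a diameter. In suitable polar coordinates, it thus suffices to bound $\psi=v(r,\vartheta)-v(r,-\vartheta)$ on the half-disc $0<\vartheta<\pi$. This function vanishes on the diameter, and $|\Delta\psi|\le2C_0r^{-2}$. Let $\mathfrak h\le Cr/R$ be the harmonic measure of the circular arc in the half-disc. The maximum principle gives $|\psi|\le C_0\vartheta(\pi-\vartheta)+\mathfrak h\osc_{\pl B_R}v$.
\end{proof}

\subsection{Proof of Lemma \ref{radial}}
We argue by induction on $j$. The functions $p(w(r/\sqrt p)-1)$ converge locally to $-2\ln(1+r^2/8)$, by continuous dependence for the radial ODE. This gives the convergence in (i) for $j=1$, and $m_1\to1$.

Suppose that the convergence in (i) and the limit of $m_j$ are known for the index $j$. The exponential bound in (i) follows from the concavity of $\ln V$, because $\al_j>1$. At $t_j$ we have $\dot Y/Y=-2/(p-1)$. Hence, on $[t_j,z_j]$,
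\[
p|\dot Y(t)|=\frac{2p}{p-1}m_j+\int_{t_j}^tV|Y| .
\]
Here $|Y|\le m_j$, and $|Y(t_j+\cdot)|/m_j\to1$ locally uniformly. Also $\int_0^\infty V_j=\al_j$. By dominated convergence, $p|\dot Y(t)|/m_j\to\al_j+2$ whenever $t\le z_j$ and $t-t_j\to\infty$. This proves the second limit in (ii) and, after integration, the first limit in (iii).

Let $\beta=|\dot Y(z_j)|$. Define $\tau>z_j$ and $m$ by
\[
m=\beta(\tau-z_j),\qquad pe^{2\tau}m^{p-1}=1 .
\]
Comparison with $V(t_j)$ gives $2(\tau-t_j)+(p-1)\ln(m/m_j)=O(1)$. On the other hand,
\[
\tau-t_j=(1+o(1))\,p\,\frac{1+m/m_j}{\al_j+2}.
\]
By \eqref{alpha}, it follows that $m/m_j\to s_j$ and $p/(\tau-z_j)\to\al_{j+1}-2$.

On $[z_j,z_{j+1}]$ write $|Y|=\beta(t-z_j)-mD/p$. Then $D(z_j)=\dot D(z_j)=0$, and
\[
\ddot D=\frac{V|Y|}m\ge0,\qquad V=e^{2(t-\tau)}\Big(1+\frac{t-\tau}{\tau-z_j}-\frac Dp\Big)^{p-1}.
\]
Fix $A>0$. For $t\le\min\{z_{j+1},\tau+A\}$ we obtain $0\le D,\dot D,\ddot D\le C_Ae^{2(t-\tau)}$. The bound on $\dot D$ shows that $|Y|$ increases up to $\tau-C$. The bound on $D$ then shows that $|Y|$ stays positive up to $\tau+A$.

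Therefore $D(\tau+\cdot)$ converges locally, along subsequences, to a solution of $\ddot D=e^{\al_{j+1}t-D}$ with $D,\dot D\to0$ at $-\infty$. So $\ln V(\tau+\cdot)$ converges to $\lambda=\al_{j+1}t-D$, which satisfies
\[
\ddot\lambda=-e^\lambda,\qquad\tfrac12\dot\lambda^2+e^\lambda=\tfrac12\al_{j+1}^2 .
\]
Hence $e^\lambda$ is a translate of $V_{j+1}$. By concavity, $t_{j+1}-\tau$ converges to its maximum point. This gives the convergence in (i) for $j+1$, the limit $m_{j+1}/m_j\to s_j$, and the second limit in (iii). \qed

\end{document}
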